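# Rational multi-wave solutions of the linear sigma model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruy obtained a multi-wave solution of the linear sigma model from Padé approximants of order [2/2]. We decide when the underlying Taylor series is rational, so that it equals an approximant of some order. For non-resonant waves with polarizations in general position, we give necessary and sufficient conditions and sum the series, for any number of waves in any dimension. For real polarizations and any number of bosons, Ruy's solution is the only rational non-resonant one. We also find an exceptional two-boson solution, which shows that general position cannot be omitted.

## 1. Introduction

Explicit solutions of interacting field theories are scarce in more than one space dimension, and the direct methods that produce them seldom reveal what they have missed. We study this question for the bosonic part of the linear sigma model [1]. Its fields $\Phi=(\phi_1,\dots,\phi_{N_\phi})$ obey

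$$\Box\Phi+m^2\Phi+\lambda(\Phi\cdot\Phi)\Phi=0,\qquad\lambda\neq0,\tag{1}$$

in $D$ dimensions with metric $(+,-,\dots,-)$. Using the Padé algorithm of [3], Ruy [2] found the solution

$$\Phi=\frac{8m^2U}{8m^2-\lambda\,U\cdot U},\qquad U=\sum_{j=1}^{N_\rho}c_j\,e^{k_j\cdot x},\qquad k_i\cdot k_j=-m^2\ \text{ for all } i,j.\tag{2}$$

Scalar solutions of this type go back to [4], and Whitham [5] showed that they reduce to a simple form. The bound $N_\rho\le 2D-1$ stated in [2] is not a true restriction, since one may take $k_j=k+t_j\ell$ with $\ell^2=k\cdot\ell=0$; for a scalar field see [6]. Other rational solutions come from reductions to one space dimension. These include the threshold solutions of [7, 8], related to the Garnier system, and the null reduction [9] to nonlinear Schrödinger equations, with their vector solitons [10, 11].

All of these are constructions. We know of no earlier result that says which wave data admit a rational solution. We prove the following for non-resonant data.

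- Theorem 1 gives necessary and sufficient conditions for rationality, and a closed formula, when the polarizations $c_j$ are in general position. No bound on the Padé order is assumed. The family contains (2), and also solutions with arbitrarily many solitons along each of the three space axes.
- Theorem 2 shows that for real polarizations, and any $N_\phi$, no Padé order gives anything beyond (2).
- Theorem 3 gives a new solution with $N_\phi=2$ that lies outside the family of Theorem 1.

Section 2 sets up the series, and Section 3 contains the proofs, going from one pair of waves to the general case. Section 4 gives examples, and Section 5 compares the approach with other methods.

## 2. Review of the algorithm

Let $\rho_j=e^{k_j\cdot x}$ with $k_j^2=-m^2$. Wave vectors and polarizations may be complex, and all scalar products are bilinear. As in [2], the $\rho_j$ are treated as independent variables. The algorithm solves (1) by a power series $\Phi=\sum_jc_j\rho_j+\dots$, replaces $\rho$ by $\xi\rho$, and forms Padé approximants in $\xi$. The series equals one of its approximants exactly when it is a rational function of $\rho$. The same series generates tree amplitudes [7, 12].

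Call $\alpha=\{i,j\}$ a *coupled pair* if $c_i\cdot c_j\ne0$. We allow $i=j$ and then call $\alpha$ a *loop*. Put

$$K_\alpha=k_i+k_j,\qquad z_\alpha=-\lambda\,(c_i\cdot c_j)\rho_i\rho_j,$$

with an extra factor $1/2$ in $z_\alpha$ for a loop. With $w=-\frac\lambda2\Phi\cdot\Phi$, equation (1) is solved by $\Phi=\sum_lc_l\rho_l\chi_l$, where

$$(\Box+2k_l\cdot\partial)\chi_l=2w\chi_l,\qquad w=\sum_{\alpha=\{i,j\}}z_\alpha\chi_i\chi_j,\qquad\chi_l(0)=1.\tag{3}$$

The operator on the left multiplies the monomial $z^n=\prod_\alpha z_\alpha^{n_\alpha}$ by

$$d_l(n)=K_n^2+2k_l\cdot K_n,\qquad K_n=\sum_\alpha n_\alpha K_\alpha .$$

We write $d_l(\alpha)$ when $z^n=z_\alpha$.

**Standing assumption.** The data are *non-resonant*: $d_l(n)\neq0$ for every $l$ and every $n\ne0$ with nonnegative integer entries.

Then (3) determines each $\chi_l$ as a power series in the $z_\alpha$. The resulting $\Phi$ is the only formal solution with the given linear part that is built from the monomials $\rho_lz^n$. The data of (2) are non-resonant when $m\neq0$.

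For $i\in\alpha$ we have $d_i(\alpha)=2K_\alpha^2\ne0$. We can therefore write $K_\alpha=\kappa_\alpha e_\alpha$ with $e_\alpha^2=1$, up to a common sign, and then $k_i\cdot e_\alpha=\kappa_\alpha/2$. Non-resonance also implies

$$2k_l\cdot e_\alpha/\kappa_\alpha\notin\{-1,-2,-3,\dots\}.\tag{4}$$

If $\alpha=\{i,j\}$ and $e_\alpha\cdot e_\beta=0$, we define

$$R_{\alpha\beta}=\frac{\kappa_\beta^2}{4}-(k_i\cdot e_\beta)^2=\frac{d_i(\beta)\,d_j(\beta)}{4\kappa_\beta^2}\neq0 .$$

The polarizations are in *general position* if every set of at most five of them is linearly independent. For $N_\phi\ge5$ this allows any number of waves.

A rational function that has a power series at the origin is regular there. Hence its restrictions to subsets of the waves, and its Taylor coefficients in some of the variables, are rational too.

## 3. Application to the linear sigma model

### 3.1 Case with one coupled pair

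Keep only the variable $z_\alpha$, where $\alpha=\{i,j\}$. System (3) is unchanged if the scalar product of wave vectors and all the $z$'s are divided by one constant, so we may take $K_\alpha^2=4$. Put

$$e=K_\alpha/2,\qquad\nu_l=k_l\cdot e,\qquad T=\frac{z_\alpha+4}{z_\alpha-4},\qquad\delta=2z_\alpha\partial_{z_\alpha}=(1-T^2)\partial_T .$$

Then $\nu_i=\nu_j=1$, and the solution of (3) is

$$\chi_l=\frac{\nu_l-T}{\nu_l+1},\qquad w=T^2-1.\tag{5}$$

We need corrections to (5) proportional to a monomial $z^n$ in the other variables. Write

$$\nu=K_n\cdot e,\quad q=K_n-\nu e,\quad s=q^2,\quad y_l=k_l\cdot q,\quad d_l=d_l(n)=\nu^2+s+2\nu\nu_l+2y_l .$$

Let the corrections to $\chi_l$ and $w$ be $z^nh_l(T)/(\nu_l+1)$ and $z^nW(T)$. They are regular at $T=-1$. In the cases below they satisfy, after multiplication by a nonzero constant,

$$\big[\delta^2+2(\nu+\nu_l)\delta+d_l-2(T^2-1)\big]h_l=2(\nu_l-T)W,\tag{6}$$

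$$W=T^2-\nu T+r-(1+T)(h_i+h_j),\tag{7}$$

where $r$ is a constant.

**Lemma 1.** *If $h_i$ and $h_j$ are rational, there is a constant $g$ such that*

$$2(\nu+1)g=1+2(1+\nu+r)\Big(\frac1{d_i}+\frac1{d_j}\Big),\tag{8}$$

*and, for every $l$ with rational $h_l$,*

$$(d_l-4\nu\nu_l)\,g=2\nu-\frac{4\nu\,(r+\nu\nu_l+\nu_l^2)}{d_l}.\tag{9}$$

*Proof.* The equations are regular for finite $T\ne\pm1$. The only possible finite pole is therefore $T=1$, where $z_\alpha=\infty$.

Suppose the larger of $h_i,h_j$ grows like $z_\alpha^N$ with $N\ge1$. For $l=i,j$ the right side of (6) is $O(z_\alpha^{N-1})$. The left side multiplies the leading coefficient by $d_l(n+N\alpha)\neq0$, a contradiction. So $h_i,h_j,W$ are polynomials in $T$. The same argument then applies to every rational $h_l$.

The operator in (6) sends $T^N$ to $(N^2+N-2)T^{N+2}$ plus lower terms. If $h_i,h_j$ had maximal degree $N\geq3$, their coefficients of $T^N$ would satisfy $(N^2+N-2)t_l=2(t_i+t_j)$, forcing $t_i=t_j=0$. Hence $\deg W\le3$ and $\deg h_l\le2$. With $L=\nu+\nu_l$, the operator acts by

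$$1\mapsto d_l+2-2T^2,\qquad T\mapsto d_lT+2L(1-T^2),$$

$$T^2\mapsto2+4LT+(d_l-6)T^2-4LT^3+4T^4 .$$

Write $W=\sum W_NT^N$ and $h_l=h_{l0}+h_{l1}T+gT^2$. The coefficients of $T^4$ and $T^3$ in (6) give $W_3=-2g$ and $W_2=2\nu g$. In particular, $g$ does not depend on $l$.

At $T=\pm1$, equation (6) reads $d_lh_l(\pm1)=2(\nu_l\mp1)W(\pm1)$. Thus $h_i(1)=h_j(1)=0$, and (7) gives $W(\pm1)=1\mp\nu+r$. It follows that

$$W_1=2g-\nu,\qquad h_{l0}+g=\frac{2[\nu+\nu_l(1+r)]}{d_l},\qquad h_{l1}=-\frac{2(1+r+\nu\nu_l)}{d_l}.$$

The coefficient of $T^2$ in (7) is now (8), and the coefficient of $T^2$ in (6) is (9). ∎

### 3.2 Case with two coupled pairs

In this subsection and the next, $\Phi$ is rational and the polarizations are in general position. On any set of at most five waves, each $\rho_l\chi_l$ with $l$ in the set is a linear function of $\Phi$. So every $\chi_l$ is rational when restricted to the waves of two coupled pairs.

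**Proposition 1.** *Any two coupled pairs $\alpha,\beta$ satisfy one of the following.*

1. *$e_\alpha\cdot e_\beta=0$ and $R_{\alpha\beta}=-R_{\beta\alpha}$.*
2. *For a suitable choice of signs, $e_\alpha\cdot e_\beta=1$ and $[k_l\cdot(e_\alpha-e_\beta)]^2$ is the same for all waves $l$.*

*Pairs with a common wave are of the second kind.*

*Proof.* The last statement follows from the alternative, because $\alpha=\{i,j\}$ and $\beta=\{j,a\}$ give $K_\alpha\cdot K_\beta=d_a(\alpha)/2\ne0$. To prove the alternative, let $\alpha=\{i,j\}$ and $\beta=\{a,b\}$ be distinct.

*Step 1: separated pairs.* Suppose that $\alpha$ is a loop, or that neither of its waves carries a loop. Suppose also that no other product of the $z$'s is proportional, as a monomial in $\rho$, to any $z_\beta z_\alpha^N$. We then call $\beta$ *separated* from $\alpha$.

Restrict $\chi_l$ to the waves of $\alpha\cup\beta$, and take the coefficient of the factors of $z_\beta$ that lie outside $\alpha$. If $\alpha$ is a loop, this coefficient is a monomial times a series in $z_\alpha$. Otherwise it is a finite sum of such terms, with different weights under $(\rho_i,\rho_j)\mapsto(t\rho_i,\rho_j/t)$, so each term is rational.

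In both cases the correction of order $z_\beta$ is rational for every $l$. Its source in (3) is $\chi_a\chi_b$, evaluated by (5). Hence Lemma 1 applies with $\nu=\nu_a+\nu_b$ and $r=\nu_a\nu_b$.

If $\nu=0$, then (9) with $l=i$ gives $g=0$. Here $1/d_i+1/d_j=1/(2R_{\alpha\beta})$ and $1+r=R_{\beta\alpha}$. So (8) is the first alternative.

If $\nu\neq0$, use (9) with $l=i,j$ to eliminate $1/d_i$ and $1/d_j$ from (8). Since $d_i+d_j=2(\nu^2+s)+4\nu$, the result is

$$(3\nu^2+s)\,g=3\nu .$$

With $\Delta=\nu_a-\nu_b$, equation (9) becomes

$$12y_l^2+8sy_l+s\,(4\nu_l^2+s-\nu^2)=(3\nu^2+s)\Delta^2\qquad\text{for all } l.\tag{10}$$

For $l=a,b$ we have $\nu_l=(\nu\pm\Delta)/2$ and $y_l=(s\mp\nu\Delta)/2$. Then (10) reduces to $8s(s\mp\nu\Delta)=0$, and adding the two equations gives $s=0$. We may thus take $\kappa_\beta=\nu$ and $q=\nu(e_\beta-e_\alpha)$. Now (10) says $4y_l^2=\nu^2\Delta^2$ for all $l$, which is the second alternative.

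*Step 2: loops.* Let $\alpha=\{i,i\}$ and $\beta=\{i,a\}$. Step 1 applies with $k_i^2=k_a^2=1$, $\nu=1+\nu_a\ne0$ and $K_\beta^2=2\nu$. From $s=0$ we get $\nu=2$, so $q=k_a-k_i$ and $y_i=0$. Hence $k_a-k_i$ is orthogonal to every wave vector.

Any pair that touches a loop therefore has the same scalar products as that loop. It suffices to consider *reduced* pairs, meaning loops and pairs whose waves carry no loop.

*Step 3: the remaining case.* Two reduced pairs are separated unless they are disjoint and, after relabeling, both $\{i,a\}$ and $\{j,b\}$ are coupled. If one of the two pairs is a loop, Step 2 shows that $K_\alpha-K_\beta$ is orthogonal to all wave vectors, and the second alternative holds.

Otherwise we have a cycle of loop-free waves $1,2,3,4$, with $\alpha=\{1,2\}$ and $\beta=\{3,4\}$. Adjacent pairs of the cycle are covered by Step 1. So we can write

$$e_{12}=e_{23}+\ell,\qquad e_{34}=e_{23}+\ell',$$

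where $\ell$ and $\ell'$ are null and orthogonal to $e_{23}$. Put $t=\ell\cdot\ell'$ and $\kappa=\kappa_{12}+\kappa_{34}-\kappa_{23}$. Then

$$k_2\cdot\ell=\tfrac12(\kappa_{12}-\kappa_{23}),\qquad k_4\cdot\ell=k_2\cdot\ell+\kappa_{34}t,\qquad K_{14}=\kappa e_{23}+\kappa_{12}\ell+\kappa_{34}\ell' .$$

Suppose $t\ne0$. The equality $(k_4\cdot\ell)^2=(k_2\cdot\ell)^2$ gives $\kappa_{34}t=\kappa_{23}-\kappa_{12}$. The equality $(K_{14}\cdot e_{12})^2=K_{14}^2$ gives $2\kappa+\kappa_{34}t=2\kappa_{12}$. Together they yield $2\kappa_{34}=\kappa_{12}+\kappa_{23}$, and by symmetry $2\kappa_{12}=\kappa_{34}+\kappa_{23}$. So the three numbers are equal and $t=0$, a contradiction. Thus $e_{12}\cdot e_{34}=1$.

It remains to show that $(k_l\cdot\ell)(k_l\cdot\ell')$ does not depend on $l$. If $\kappa_{23}=\kappa_{34}$, then $k_3\cdot\ell'=0$, so every $k_l\cdot\ell'$ vanishes. Otherwise the claim follows from the second alternative for $\{1,4\}$ and $\{1,2\}$, because

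$$\kappa(e_{14}-e_{12})=(\kappa_{23}-\kappa_{34})\ell+\kappa_{34}\ell' .\qquad∎$$

### 3.3 Case with three coupled pairs

**Proposition 2.** *(a) If $e_\alpha\cdot e_\beta=e_\beta\cdot e_\gamma=1$, then $e_\alpha\cdot e_\gamma=1$.*

*(b) If $e_\alpha,e_\beta,e_\gamma$ are mutually orthogonal, then $R_{\alpha\beta}+R_{\beta\gamma}+R_{\gamma\alpha}=0$.*

*Proof.* (a) Suppose $\eta=e_\alpha\cdot e_\gamma$ is $0$ or $-1$. For the two waves of $\alpha$, the numbers $k_l\cdot(e_\beta-e_\gamma)$ have equal squares and the nonzero sum $(1-\eta)\kappa_\alpha$. Hence

$$k_l\cdot(e_\beta-e_\gamma)=\pm(1-\eta)\kappa_\alpha/2\qquad\text{for all } l.$$

For the two waves of $\gamma$ these numbers sum to zero, so both signs occur. In the same way, both waves of $\gamma$ have $k_l\cdot(e_\beta-e_\alpha)=(1-\eta)\kappa_\gamma/2$. Therefore

$$k_l\cdot e_\alpha=\tfrac12\eta\kappa_\gamma\pm\tfrac12(1-\eta)\kappa_\alpha\qquad(l\in\gamma),\tag{11}$$

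with both signs occurring. For $\eta=0$ the lower sign contradicts (4).

For $\eta=-1$, equation (11) gives $k_l\cdot(e_\alpha+e_\gamma)=\pm\kappa_\alpha$ for $l\in\gamma$. By symmetry this product is $\pm\kappa_\gamma$ for $l\in\alpha$. Proposition 1 then gives $\kappa_\gamma=\pm\kappa_\alpha$. The lower sign in (11) makes $2k_l\cdot e_\alpha/\kappa_\alpha$ equal to $-1$ or $-3$, again contradicting (4).

(b) We may assume that the three pairs are reduced. By Proposition 1 and part (a), they are disjoint and no coupled pair joins two of them. Restrict to their waves. The polarizations of the three pairs span mutually orthogonal nondegenerate subspaces, so $\chi_i$ and $\chi_j$ are rational, where $\alpha=\{i,j\}$.

Let $\tilde\chi_l$ be the product of the three one-pair solutions (5), and let $\tilde w=w_\alpha+w_\beta+w_\gamma$ be the sum of their potentials. These solve the first equation of (3). By (5), the $\beta$-factor of $\tilde\chi_i\tilde\chi_j$ is $1+w_\beta/R_{\alpha\beta}$. The antisymmetry of $R$ then gives

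$$\sum z\,\tilde\chi\tilde\chi=\tilde w+C\,w_\alpha w_\beta w_\gamma,\qquad C=-\frac{R_{\alpha\beta}+R_{\beta\gamma}+R_{\gamma\alpha}}{R_{\alpha\beta}R_{\beta\gamma}R_{\gamma\alpha}} .$$

So $\chi_l-\tilde\chi_l$ is divisible by $z_\beta z_\gamma$. If $C\neq0$, its coefficient of $z_\beta z_\gamma$ solves (6) and (7) with $\nu=0$ and $r=-1$. Then (9) gives $g=0$, and (8) reads $0=1$. Hence $C=0$. ∎

### 3.4 General case

The two propositions lead to the following conditions.

**(A)** The coupled pairs split into *blocks*. For a suitable choice of signs, $e_\alpha\cdot e_\beta=1$ within a block and $e_\alpha\cdot e_\beta=0$ between blocks.

**(B)** For each block $B$ there are numbers $v_\alpha$ and $p_{lB}$, and signs $\epsilon_{lB}$, such that $k_l\cdot e_\alpha=p_{lB}+\epsilon_{lB}v_\alpha$ for all waves $l$ and all $\alpha\in B$.

**(C)** $R_{\alpha\beta}+R_{\beta\alpha}=0$ and $R_{\alpha\beta}+R_{\beta\gamma}+R_{\gamma\alpha}=0$ whenever the pairs involved lie in distinct blocks.

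If $v$ is constant on a block, we shift the $p_{lB}$ so that $v=0$ there. Put $p_\alpha^\pm=\kappa_\alpha/2\mp v_\alpha$ and define

$$\chi_B^\pm(p)=1+\sum_{\alpha\in B}\frac{z_\alpha\,\chi_B^\pm(p_\alpha^\pm)}{\kappa_\alpha\,(p+p_\alpha^\mp)} .\tag{12}$$

Setting $p=p_\beta^\pm$ turns (12) into a finite linear system whose determinant is $1$ at $z=0$. So $\chi_B^\pm$ is rational.

**Theorem 1.** *Let $D$, $N_\phi$ and $N_\rho$ be arbitrary, and let the data be non-resonant. If (A), (B) and (C) hold, the series is the rational solution*

$$\Phi=\sum_lc_l\rho_l\prod_B\chi_B^{\epsilon_{lB}}(p_{lB}).\tag{13}$$

*Conversely, if the series is rational and the polarizations are in general position, then (A), (B) and (C) hold.*

*Proof of necessity.* Propositions 1 and 2 give (A) and (C). For (B), fix $\alpha_0\in B$ and put $v^l_\alpha=k_l\cdot(e_\alpha-e_{\alpha_0})$. By Proposition 1, $(v^l_\alpha-v^l_\beta)^2$ is independent of $l$ for all $\alpha,\beta\in B$. Hence so is $v^l_\alpha v^l_\beta$. This means $v^l=\pm v$ for a single function $v$.

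*Proof of sufficiency.* We first treat one block and drop the index $B$. This part is the standard argument for rational Baker–Akhiezer functions [11].

For any coupled pair $\{i,j\}$, the number $(k_i+k_j)\cdot e_\beta$ is constant for $\beta\in B$. So either $\epsilon_j=-\epsilon_i$, or $v=0$ and $\chi^+=\chi^-$. Also $p_i=p_\alpha^{\epsilon_i}$ when $i\in\alpha\in B$. Every denominator that we meet is therefore of the form

$$p_l+p_\alpha^{-\epsilon_l}=\frac{d_l(\alpha)}{2\kappa_\alpha}\ne0 .$$

Define derivations by $Xz_\alpha=\kappa_\alpha z_\alpha$ and $Yz_\alpha=2\kappa_\alpha v_\alpha z_\alpha$. On functions of this block, $\Box+2k_l\cdot\partial$ equals $H^{\epsilon_l}_{p_l}$, where

$$H_p^\pm=X^2+2pX\pm Y .$$

Let $Z=\mathrm{diag}(z_\alpha/\kappa_\alpha)$ and $M_{\alpha\beta}=1/(p_\alpha^++p_\beta^-)$. For both signs, the coefficient of $1/p$ in $\chi^\pm(p)$ is $\Xi=\mathbf 1^{T}(Z^{-1}-M)^{-1}\mathbf 1$. Differentiating the inverse matrix gives

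$$w_B:=X\Xi=\sum_{\alpha\in B}\sigma_\alpha,\qquad\sigma_\alpha=z_\alpha\,\chi^+(p_\alpha^+)\,\chi^-(p_\alpha^-).$$

Put $F(p)=(H_p^\pm-2w_B)\chi^\pm(p)$. This function vanishes at $p=\infty$. Moreover $H^\pm_{-p_\alpha^\mp}(z_\alpha f)=z_\alpha H^\pm_{p_\alpha^\pm}f$ for any $f$. Hence $F$ satisfies (12) with the constant term $1$ removed, and so $F=0$.

Comparing residues in $p$ gives one more identity:

$$\chi^+(p)\,\chi^-(-p)=1+\sum_{\beta\in B}\frac{\sigma_\beta}{(p+p_\beta^-)(p_\beta^+-p)} .\tag{14}$$

Now take all the blocks. By (A), $\Box$ has no cross terms between functions of different blocks. So the product $\chi_l$ in (13) solves the first equation of (3) with $w=\sum_Bw_B$.

Let $\alpha=\{i,j\}\in B$. The $B$-factor of $z_\alpha\chi_i\chi_j$ is $\sigma_\alpha$. For another block $B'$ we have $p_{jB'}=-p_{iB'}$, so the $B'$-factor is given by (14), whose denominators equal $R_{\alpha\beta}$. Thus

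$$\sum_\alpha z_\alpha\chi_i\chi_j=\sum_B\sum_{\alpha\in B}\sigma_\alpha\prod_{B'\ne B}\Big(1+\sum_{\beta\in B'}\frac{\sigma_\beta}{R_{\alpha\beta}}\Big).$$

The terms linear in $\sigma$ add up to $w$. For $N\ge2$ pairs from distinct blocks, the coefficient of $\sigma_{\alpha_1}\cdots\sigma_{\alpha_N}$ is $\sum_a\prod_{b\ne a}R_{\alpha_a\alpha_b}^{-1}$. By (C), $R_{\alpha_a\alpha_b}=E_b-E_a$ for some distinct numbers $E_a$. The coefficient is then minus the sum of the residues of $\prod_b(E_b-E)^{-1}$, which is zero. This proves the second equation of (3). ∎

Solution (2) is the case of one block with $v=0$, $\kappa_\alpha^2=-4m^2$ and $p_l=\kappa_\alpha/2$. There (12) gives $\chi_l=(1-\lambda U\cdot U/8m^2)^{-1}$.

### 3.5 Case with real polarizations

Here general position is not needed, so the result covers every $N_\phi\ge1$.

**Theorem 2.** *Let the data be non-resonant, with $c_j\cdot c_j\neq0$ for all $j$. This includes all nonzero real polarizations. The series is rational if and only if $k_i\cdot k_j=-m^2$ for all $i,j$, and it then equals (2).*

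*Proof.* Only necessity remains. Restrict to two waves $i,j$, with loops $\alpha=\{i,i\}$ and $\beta=\{j,j\}$. Note that $m\neq0$, since $K_\alpha^2=-4m^2$.

Suppose first that $c_i$ and $c_j$ are independent. Theorem 1 gives $k_i\cdot k_j\in\{0,\pm m^2\}$. The value $m^2$ makes $d_j(\alpha)=0$. The value $0$ gives $R_{\alpha\beta}=R_{\beta\alpha}=-m^2$, contradicting (C). So $k_i\cdot k_j=-m^2$.

Suppose now that $c_i$ and $c_j$ are parallel. After rescaling, we have $k_i^2=k_j^2=1$ and a rational solution $\phi=\rho_i+\rho_j+\dots$ of $\Box\phi=\phi+2\phi^3$. Let $\nu=k_i\cdot k_j$, and define $T$ and $\delta$ with $z_\alpha=\rho_i^2$. The function $f=\rho_i/(1-\rho_i^2/4)$ satisfies $f^2=T^2-1$ and $\delta f=-Tf$.

By (4), $\nu\neq-1,-2$. Expanding in $\theta=\rho_j/[(\nu+1)(\nu+2)]$ gives

$$\phi=f+\theta\,G+\theta^2fH(T)+O(\theta^3),\qquad G=3T^2-3\nu T+\nu^2-1 .$$

Indeed, $G$ solves the linearized equation $(\delta^2+2\nu\delta)G=6(T^2-1)G$ and has $G(-1)=(\nu+1)(\nu+2)$. At second order,

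$$\mathcal MH:=\big[\delta^2+(4\nu-2T)\delta+8-4\nu T-4T^2\big]H=6G^2 .$$

The function $H$ is rational and regular at $T=-1$. A pole of order $N$ at $T=1$ would require $d_i\big((N-1)\alpha+\beta\big)=0$, so $H$ is a polynomial. The top term of $\mathcal MT^N$ is $(N+4)(N-1)T^{N+2}$, so $\deg H\le2$. We have

$$\mathcal M1=8-4\nu T-4T^2,\qquad\mathcal MT=4\nu+4T-8\nu T^2,$$

$$\mathcal MT^2=2+8\nu T-4T^2-12\nu T^3+6T^4 .$$

Consider the linear functional

$$\sum_NF_NT^N\longmapsto(2\nu^2+1)F_0+3\nu F_1+(\nu^2+2)F_2+(1-4\nu^2)F_4 .$$

It vanishes on these three polynomials, and its value on $G^2$ is $2(\nu^2-1)^3$. Hence $\nu=1$, which in the original units means $k_i\cdot k_j=-m^2$. ∎

### 3.6 An exceptional case with $N_\phi=2$ and $N_\rho=4$

Let $\mu_1,\mu_2,\mu_3$ be nonzero numbers with sum zero. Let $a_0,\dots,a_3$ be vectors with $a_i^2=-m^2$ and

$$(a_0-a_i)^2=(a_j-a_l)^2=-\mu_i^2\qquad\text{for }\{i,j,l\}=\{1,2,3\}.\tag{15}$$

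Each triangle of this tetrahedron has the side lengths of a degenerate triangle. In distance geometry, such four points form a pseudo-linear quadruple [13]. Section 4 gives real vectors of this kind in $1+2$ dimensions.

**Theorem 3.** *Let $u$ be a nonzero linear combination of the $e^{a_i\cdot x}$. Let $c_\pm\in\mathbb C^2$ satisfy $c_\pm\cdot c_\pm=0$ and $\lambda\,c_+\cdot c_-=-1$. Then*

$$\Phi=\frac{c_+}{u}-c_-\,u\,\Box\log u\tag{16}$$

*solves (1). If $\mu_2/\mu_3$ is transcendental, (16) is a rational non-resonant four-wave series that violates (A).*

*Proof.* Write $u=\sum u_i$, where $u_i$ is a multiple of $e^{a_i\cdot x}$, and put $s_{ij}=(a_i-a_j)^2$. Then $-\frac\lambda2\Phi\cdot\Phi=w$, with

$$w=-\Box\log u=\frac{P}{u^2},\qquad P=-\sum_{i<j}s_{ij}u_iu_j .$$

From $\Box u=-m^2u$ we get $(\Box+m^2-2w)\,u^{-1}=0$. Consequently

$$(\Box+m^2-2w)\frac Pu=\frac{u\,\Box P-2\,\partial u\cdot\partial P}{u^2}.$$

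Since $(a_i+a_j)^2-2a_l\cdot(a_i+a_j)=s_{il}+s_{jl}-s_{ij}$, the numerator equals

$$\sum_{i<j<l}\big(s_{ij}^2+s_{il}^2+s_{jl}^2-2s_{ij}s_{il}-2s_{ij}s_{jl}-2s_{il}s_{jl}\big)\,u_iu_ju_l .$$

By (15), each bracket is $\sum\mu_i^4-2\sum_{i<j}\mu_i^2\mu_j^2$. This vanishes because $\mu_1+\mu_2+\mu_3=0$. So (16) solves (1).

Now take $u=\rho_0^{-1}+\rho_1+\rho_2+\rho_3$, with $k_0=-a_0$ and $k_j=a_j$. Then

$$\Phi=\frac{c_+\rho_0+c_-\big[\sum_j\mu_j^2\rho_j+\rho_0\,(\mu_1^2\rho_2\rho_3+\mu_2^2\rho_1\rho_3+\mu_3^2\rho_1\rho_2)\big]}{1+\rho_0(\rho_1+\rho_2+\rho_3)} .$$

The coupled pairs are $\{0,j\}$. Their vectors $K_j=a_j-a_0$ satisfy $K_j^2=-\mu_j^2$ and $K_i\cdot K_j=\mu_i\mu_j$ for $i\ne j$. This Gram matrix has rank three and no zero entry. Under (A), a Gram matrix with no zero entry has rank one, so (A) fails.

Finally, each $d_l(n)$ is a quadratic form in $\mu_2,\mu_3$ with integer coefficients. Set $\mu_j=0$ for some $j\ne l$, so that the other two equal $\pm\mu$. The form becomes $-\mu^2N(N+1)$, with $N=n_1+n_2+n_3-n_j$. For $n\ne0$, at least one allowed $j$ has $N\ne0$. So the form is not identically zero, and it cannot vanish at a transcendental ratio. ∎

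## 4. Illustration

**Solitons along three axes.** In $1+3$ dimensions, let $f_0$ be the unit time vector. For $a=1,2,3$, let $f_a$ be $\sqrt{-1}$ times the unit vector along the $a$-th axis. Take any number of labels $\alpha$, and give each one an axis $a$ and a number $p_\alpha$. Define two waves for each label by

$$k_{\alpha\pm}=p_\alpha f_a\pm\Big(p_\alpha\sum_{b\ne a}f_b+\omega_\alpha f_0\Big),\qquad\omega_\alpha^2=-m^2-3p_\alpha^2 .$$

Give them the polarizations $(1,\pm\sqrt{-1})$ in a plane of field space reserved for $\alpha$.

Then $K_\alpha=2p_\alpha f_a$, and the blocks are the three axes. We have $v=0$ and $R_{\alpha\beta}=p_\beta^2-p_\alpha^2$, so (A), (B) and (C) hold. The coefficient of $p_\beta^2$ in $d_l(n)$ is $4n_\beta^2$ or $4n_\beta(n_\beta+1)$. The data are therefore non-resonant when the $p_\alpha$ are algebraically independent.

Formula (13) gives a complex solution in which $\Phi\cdot\Phi$ is a sum of three multi-soliton profiles, one for each space coordinate. By contrast, (2) with real wave vectors depends on at most two linear combinations of the coordinates.

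**The exceptional solution.** Take $p,q>0$ and put

$$\omega^2=\frac{p^2q^2}{p^2+q^2},\qquad m^2=p^2+q^2-\omega^2,$$

$$u=e^{\omega t}\cosh(px+qy)+e^{-\omega t}\cosh(px-qy).$$

The four exponents satisfy (15) with

$$(\mu_1,\mu_2,\mu_3)=\frac{2}{\sqrt{p^2+q^2}}\,\big(p^2+q^2,\,-q^2,\,-p^2\big).$$

Since $u>0$, the complex field (16) is smooth on all of spacetime. Its $c_+$ component decays exponentially in every direction of $(t,x,y)$. The real function $\Phi\cdot\Phi$ is invariant under no translation of these three coordinates, so it does not come from a null reduction. It is not a sum over orthogonal blocks either.

## 5. Comparison with other methods

The Padé algorithm [2, 3] and the multiple exp-function method [14] fix a degree and then solve an algebraic system. A failure at one degree says nothing about the next. Conditions (A), (B) and (C) do not involve the degree: they are relations among the scalar products of at most three coupled pairs. When they hold, only the linear systems (12) remain to be solved.

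The solutions with a single block are, in substance, those known from the Garnier and Schrödinger reductions [8–11]. The contributions here are the rule (C) for combining blocks, the proof that nothing else occurs in general position, and Theorems 2 and 3.

The obstruction in Lemma 1 is related to the absence of logarithms in the Painlevé test [15] and to the locus conditions of [16]. Non-resonance turns it into a finite calculation, without assuming a bilinear form for the solution.

## 6. Conclusion

For non-resonant waves, we have determined when the multi-wave series of the linear sigma model is rational in two settings. With real polarizations, the solution of [2] is the only rational one, for any number of bosons. With complex polarizations in general position, the rational solutions are exactly the products (13).

We have not classified resonant data, expansions about a nonzero vacuum, or polarizations that include null vectors and are not in general position. Theorem 3 shows that the last class contains solutions of a different kind.
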